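# A short proof of the limit profile of the random k-cycle shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nestoridi and Olesker-Taylor proved that the random $k$-cycle walk on $S_n$ has a Poisson limit profile whenever $2\le k=o(n)$. The known proofs depend on long estimates of characters, by contour integration or by the Naruse hook length formula. We give a complete proof from textbook facts, in which two short inductions supply all the character estimates. It applies without change to every conjugacy class that moves $o(n)$ points.

## 1. Introduction

Let $C$ be a conjugacy class of $S_n$ whose elements move exactly $k$ points, for example the class of $k$-cycles. Let $\mu$ be the law of a product of $t$ independent uniform elements of $C$. Let $U$ be the uniform law on the coset of $A_n$ that supports $\mu$. Limits are taken along any sequence of triples $(n,C,t)$ with $n\to\infty$.

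**Theorem 1.** *Suppose that $2\le k=o(n)$ and that*
$$\gamma_n:=n(1-k/n)^t\longrightarrow\gamma\in(0,\infty).$$
*Then*
$$d_{TV}(\mu,U)\longrightarrow d_{TV}\big(\mathrm{Pois}(1+\gamma),\mathrm{Pois}(1)\big).$$

For fixed $c\in\mathbb R$, the hypothesis holds with $\gamma=e^{-c}$ when
$$t=\frac{\log n+c}{-\log(1-k/n)}+O(1).$$
If $k=o(n/\log n)$, it also holds when $t=\frac nk(\log n+c)+O(1)$. For $k$-cycles, Theorem 1 is therefore the main theorem of Nestoridi and Olesker-Taylor [NO, Theorems B and 3.1] in its full range. (The first of these times is misprinted there with an extra factor $n$.)

### Previous work

Cutoff was proved by Diaconis and Shahshahani [DS] for transpositions, by Berestycki, Schramm and Zeitouni [BSZ] for cycles of fixed length, by Hough [H] for cycles of length $o(n)$, and by Berestycki and Şengül [BS] for all classes with $k=o(n)$. There are three existing routes to the profile.

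* Teyssier [T1] found the profile for transpositions, using an $L^1$ approximation lemma and a character identity derived from the Murnaghan–Nakayama rule. The proof in [NO] combines these with sharpened forms of Hough's estimates. Those come from a contour-integral analysis in three regimes, with separate arguments for $k\le6\log n$ and $k\ge 6\log n$.
* Jain and Sawhney [JS] gave a simpler proof for transpositions. They compare the walk in $L^2$ with a permutation having planted fixed points, using the character estimates of [DS]. This comparison was extended to $k$-cycles in [S] and [SSZZ], the latter for $k=o(n/\log^4n)$.
* The most general result is Teyssier's [T2], which covers all classes with $k\le(1-\delta)n$. It uses the identity of [T1], a count of ribbon tableaux, and the character bounds of Olesker-Taylor, Teyssier and Thévenin [OTT]. Those bounds rest on the Naruse hook length formula and the Larsen–Shalev bounds.

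### What is new

The contribution is the proof. The statement of Theorem 1 is contained in [T2], and we do not treat $k$ of order $n$.

The difficult part of the theorem is the estimation of characters. We do all of it in Lemmas 2 and 3, each of which is an induction on a one-line identity. We use no explicit character formula, no hook length formula and no previously known character bound. There is no case distinction on $k$ or on the cycle type. The profile then follows from Pythagoras' theorem, with no $L^1$ approximation lemma or comparison measure.

Sections 2–4 contain the whole proof. Section 5 is independent of them. It gives a short common proof of the other two profile theorems in [NO].

### Sources of ideas

The Plancherel method and the bound (3) are from [DS]. Lemma 2 is a version, uniform in $r$, of the fixed-$r$ estimates in [NO] and [T2]. Its recursion extends the classical computation of the last spherical function of the Johnson scheme. Lemma 3 resembles the bounds of Roichman [R] and of Féray and Śniady [FS], but has the explicit constants needed here. Averaging a transposition over an unused point is a device from the theory of the infinite symmetric group [O].

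The fixed-point computation in Step 3 follows Fulman [F]. Working in $L^2$ is in the spirit of [JS]. The matching of second moments in Step 4 is the principle behind small subgraph conditioning [Ja], and a Gaussian version is used in [Ji, Lemma 8.1].

## 2. Textbook facts

Permutations are composed from right to left. For $A\subseteq[n]$, let $S_A$ be the group of permutations fixing every point outside $A$. For a partition $\lambda\vdash n$, let $V_\lambda$ be the corresponding unitary irreducible representation, with dimension $d_\lambda$ and real-valued character $\chi_\lambda$. Write $\lambda'$ for the transposed partition, and put $s_\lambda=\chi_\lambda(C)/d_\lambda$.

We use the following facts; see [D] and [CST].

**(F1) Schur and Plancherel.** The average of the elements of $C$ acts on $V_\lambda$ as the scalar $s_\lambda$. Hence
$$\mathbb E_\mu\chi_\lambda=d_\lambda s_\lambda^t,\qquad n!\sum_g\mu(g)^2=\sum_{\lambda\vdash n} d_\lambda^2s_\lambda^{2t}.$$
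Also $\sum_{\lambda\vdash n}d_\lambda^2=n!$ and $V_{\lambda'}\cong V_\lambda\otimes\mathrm{sgn}$.

**(F2) Branching rule.** The number $d_\lambda$ counts the standard tableaux of shape $\lambda$. If $|A|=a$, the dimension $D_a(\lambda)$ of the space of $S_A$-fixed vectors in $V_\lambda$ counts those tableaux having $1,\dots,a$ in the first row. In particular, $D_a(\lambda)>0$ if and only if $a\le\lambda_1$.

**(F3) Jucys–Murphy elements.** Every eigenvalue of $(1\ a)+\dots+(a-1\ a)$ on $V_\lambda$ is the content (column index minus row index) of a box of $\lambda$. This operator is self-adjoint. So, after relabelling, whenever $a\notin B$ we have the operator norm bound
$$\Big\|\sum_{c\in B}(a\ c)\Big\|\le\max(\lambda_1,\lambda_1').$$

We record a consequence of (F2). Write $\lambda=(n-r,\nu)$, where $\nu\vdash r$ is the part below the first row. A standard tableau is determined by the set of entries below the first row and their arrangement. If $1,\dots,r$ lie in the first row, every standard arrangement is allowed. Thus
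$$D_a(\lambda)=\binom{n-a}{r}d_\nu\qquad(a\ge r),\tag{1}$$
$$\binom{n-r}{r}d_\nu\le d_\lambda\le\binom nr d_\nu,\tag{2}$$
$$\sum_{\lambda:\,\lambda_1=n-r}d_\lambda^2\le\binom nr^2r!\le\min\Big(\frac{n^{2r}}{r!},\ 2^nn^r\Big).\tag{3}$$

## 3. Two character estimates

In this section $2\le k<n$ is arbitrary. The first lemma compares $s_\lambda$ with the probability that a random element of $C$ fixes $n-\lambda_1$ given points.

**Lemma 2.** *Let $\lambda_1=n-r$ with $3r\le n-k$. Put*
$$p=\binom{n-k}{r}\Big/\binom nr=\prod_{i=0}^{r-1}\Big(1-\frac k{n-i}\Big),\qquad z=\frac r{n-k-r}\le\frac12 .$$
*Then $|s_\lambda-p|\le p\,(e^{3kz^2}-1)$.*

*Proof.* The case $r=0$ is trivial, so let $r\ge1$. Split $[n]=A\sqcup R$ with $|R|=r$. By (F2) there is a unit vector $v\in V_\lambda$ fixed by $S_A$. Put
$$\varphi(g)=\langle gv,v\rangle,\qquad J(g)=|g(R)\setminus R|.$$
For $x\in R$, the identity and the transpositions $(a\ x)$ with $a\in A$ represent the left cosets of $S_A$ in $S_{A\cup\{x\}}$. So the vector $v+\sum_{a\in A}(a\ x)v$ is fixed by $S_{A\cup\{x\}}$. It vanishes by (F2), since $|A|+1>\lambda_1$. Therefore, for every $g\in S_n$,
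$$\varphi(g)+\sum_{a\in A}\varphi\big(g\,(a\ x)\big)=0.\tag{4}$$

We claim that
$$|\varphi(g)|\le z^{J(g)}\qquad\text{for all $g\in S_n$ with } J(g)\le k.\tag{5}$$
We use induction on $j=J(g)$, the case $j=0$ being clear. If $j\ge1$, choose $x\in R$ with $g(x)\in A$, and consider the terms of (4).

* Exactly $j$ points $a\in A$ have $g(a)\in R$. For these, $J(g\,(a\ x))=j-1$.
* For the other $n-r-j$ points, $g\,(a\ x)=(g(a)\ g(x))\,g\in S_A\,g$. For these, $\varphi(g\,(a\ x))=\varphi(g)$.

Hence $(n-r-j+1)|\varphi(g)|\le jz^{j-1}$. Since $j\le\min(r,k)$, this proves (5).

Now let $g$ be uniform in $C$, so that $s_\lambda=\mathbb E\,\varphi(g)$ by (F1). Let $I$ be the set of points of $R$ moved by $g$. Then $J(g)=|g(I)\setminus I|\le k$. The event $I=\emptyset$ has probability $p$, and on it $\varphi(g)=1$. So
$$|s_\lambda-p|\le\mathbb E\big[z^{|g(I)\setminus I|};\ I\ne\emptyset\big].$$
By symmetry, we may compute this expectation with $g$ fixed and $R$ a uniform $r$-set. Then $I$ equals a given set of $i$ moved points with probability $\binom{n-k}{r-i}/\binom nr\le pz^i$. Thus
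$$|s_\lambda-p|\le p\sum_{I\neq\emptyset}w(I),\qquad w(I)=z^{|I|+|g(I)\setminus I|},$$
where $I$ ranges over sets of points moved by $g$.

Each such $I$ splits uniquely into whole cycles of $g$ and maximal proper arcs of cycles, and $w$ is multiplicative over these pieces. There are at most $k$ proper arcs with $\ell$ points, each of weight $z^{\ell+1}$. There are at most $k$ nontrivial cycles, each of weight at most $z^2$. So the total weight of all possible pieces is at most $kz^2/(1-z)+kz^2\le3kz^2$, and
$$1+\sum_{I\ne\emptyset}w(I)\le\prod_{\text{pieces }P}\big(1+w(P)\big)\le e^{3kz^2}.\qquad\blacksquare$$

The second lemma will handle the diagrams with no very long row or column.

**Lemma 3.** *Let $\lambda\vdash n$ and $m=\max(\lambda_1,\lambda_1')$. Then $|s_\lambda|\le q^k$, where*
$$q=\Big(\frac m{n-k}\Big)^{1/2}+\Big(\frac k{n-k}\Big)^{1/3}.$$

*Proof.* We may assume $q<1$. Calling the two summands $\alpha$ and $\beta$, we have $q(q^2-\alpha^2)\ge\beta^3$, that is,
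$$mq+k\le(n-k)q^3.\tag{6}$$
For $B\subseteq[n]$ and an operator $T$ on $V_\lambda$, let $E_B(T)$ be the average of $hTh^{-1}$ over $h\in S_B$. Averaging does not increase the operator norm, so $\|E_B(T)\|\le\|E_{B'}(T)\|\le\|T\|$ whenever $B'\subseteq B$.

We prove the following statement for all $g\in S_n$ and $B\subseteq[n]$, by induction on the integer $j$.

> If $g$ fixes at least $n-k$ points of $B$ and moves at least $j$ points of $B$, then $\|E_B(g)\|\le q^j$.

The lemma is the case $g\in C$, $B=[n]$, $j=k$, by (F1).

The statement is trivial for $j\le0$. Let $j\ge1$, and let $F$ be the set of fixed points of $g$ in $B$. Choose $b\in B\setminus F$, and put
$$a=g^{-1}(b),\qquad B'=B\setminus\{a\},\qquad\tau=g\,(a\ b).$$
Then $F\cup\{b\}\subseteq B'$, and $\tau$ fixes every point of $F\cup\{b\}$. Since $\sum_{c\in B'}(a\ c)$ commutes with $S_{B'}$,
$$E_{B'}(\tau)\sum_{c\in B'}(a\ c)=\sum_{c\in B'}E_{B'}\big(\tau\,(a\ c)\big).\tag{7}$$

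* The permutation $\tau$ agrees with $g$ outside $\{a,b\}$. So it fixes $F$ pointwise and moves at least $j-2$ points of $B'$. By induction and (F3), the left side of (7) has norm at most $mq^{j-2}$.
* If $c\in F$, then $(b\ c)\in S_{B'}$ commutes with $\tau$ and conjugates $\tau\,(a\ c)$ to $\tau\,(a\ b)=g$. These terms on the right all equal $E_{B'}(g)$, and there are at least $n-k$ of them.
* There are at most $k$ other values of $c$. For each, $\tau\,(a\ c)$ agrees with $g$ outside $\{a,b,c\}$. So it fixes $F$ pointwise and moves at least $j-3$ points of $B'$. By induction, the corresponding term has norm at most $q^{j-3}$.

Together with (6), this gives
$$(n-k)\|E_B(g)\|\le(n-k)\|E_{B'}(g)\|\le mq^{j-2}+kq^{j-3}\le(n-k)q^j.\qquad\blacksquare$$

## 4. Proof of Theorem 1

Since $k=o(n)$ and $-t\log(1-k/n)=\log(n/\gamma_n)$, we have
$$kt\sim n\log n.\tag{8}$$
Let $h=\frac{n!}2\mu$ be the density of $\mu$ with respect to $U$. We first bound $\mathbb E_Uh^2$, and then show that the number of fixed points alone attains this bound.

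### Step 1. Diagrams with a bounded number of boxes below the first row

Fix $r\ge0$ and $\nu\vdash r$, and let $\lambda=(n-r,\nu)$. Lemma 2 gives
$$s_\lambda=(1-k/n)^r\big(1+O(k/n^2)\big).$$
By (8), $kt/n^2\to0$, so $s_\lambda^t\sim(\gamma/n)^r$. By (2), $d_\lambda\sim d_\nu n^r/r!$. Hence
$$d_\lambda s_\lambda^t\longrightarrow d_\nu\,\frac{\gamma^r}{r!}.\tag{9}$$

### Step 2. The second moment

We show that
$$\limsup\ \mathbb E_Uh^2\le e^{\gamma^2}.\tag{10}$$
By (F1), pairing $\lambda$ with $\lambda'$,
$$\mathbb E_Uh^2=\frac12\sum_\lambda d_\lambda^2s_\lambda^{2t}\le\sum_{r=0}^{n-1}T_r,\qquad T_r=\sum_{\lambda:\ \lambda_1=n-r\ge\lambda_1'}d_\lambda^2s_\lambda^{2t}.$$
By (9), $T_r\to\gamma^{2r}/r!$ for each fixed $r$. The bounds below hold for all large $n$, uniformly in $r$.

*The range $1\le r\le n/16$.* In Lemma 2 we have $p\le(1-k/n)^r$ and $z\le(\frac{16}{15}+o(1))\frac rn$. By (8), and since $6(16/15)^2<8$,
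$$s_\lambda^{2t}\le p^{2t}e^{6ktz^2}\le(\gamma_n/n)^{2r}\,n^{8r^2/n}.$$
Convexity gives $n^x\le1+nx$ for $0\le x\le 1$, so $n^{16r/n}\le17r$. By (3) and $r!\ge(r/e)^r$,
$$T_r\le\frac{(\gamma_n^2\sqrt{17r}\,)^r}{r!}\le\Big(\frac K{\sqrt r}\Big)^r,$$
where $K$ depends only on $\gamma$. This bound is summable in $r$. By dominated convergence, $\sum_{0\le r\le n/16}T_r\to e^{\gamma^2}$.

*The range $r>n/16$.* Put $x=r/n\in[\frac1{16},1]$. Then $1-x\le e^{-x-x^2/2}\le e^{-x-1/512}$. Lemma 3 applies with $m=n-r$, and
$$q^2=1-x+o(1)\le e^{-x-1/600}.$$
By (8), $s_\lambda^{2t}\le q^{2kt}\le n^{-r-n/700}$. By (3),
$$\sum_{r>n/16}T_r\le n\,2^n\,n^{-n/700}\longrightarrow0 .$$
This proves (10).

### Step 3. Fixed points

Let $N(g)$ be the number of fixed points of $g$. Fix $j\ge1$ and let $n\ge2j+2$. The falling factorial $(N)_j=N(N-1)\cdots(N-j+1)$ is the character of the action of $S_n$ on $j$-tuples of distinct points.

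By Frobenius reciprocity, $\chi_\lambda$ occurs in this character with multiplicity $D_{n-j}(\lambda)$. For $\lambda=(n-r,\nu)$, this multiplicity is $0$ if $r>j$, and is $\binom jr d_\nu$ otherwise, by (1). So (F1) and (9) give
$$\mathbb E_\mu(N)_j\longrightarrow\sum_{r=0}^j\binom jr\sum_{\nu\vdash r}d_\nu^2\,\frac{\gamma^r}{r!}=(1+\gamma)^j .$$
Also $\mathbb E_U(N)_j=1$, because half of the permutations fixing $j$ given points have each sign. By the method of moments, the law of $N$ tends to $\mathrm{Pois}(1+\gamma)$ under $\mu$ and to $\mathrm{Pois}(1)$ under $U$. As $N$ is integer-valued, both limits hold in total variation.

### Step 4. Pythagoras

Let $\bar h=\mathbb E_U[h\mid N]$. On the event $\{N=j\}$ it equals $\mu(N=j)/U(N=j)$. By Step 3 and Fatou's lemma,
$$\liminf\ \mathbb E_U\bar h^2\ge\sum_{j\ge0}\frac{e^{-1}}{j!}\big(e^{-\gamma}(1+\gamma)^j\big)^2=e^{\gamma^2}.$$
Comparing this with (10) gives
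$$\mathbb E_U(h-\bar h)^2=\mathbb E_Uh^2-\mathbb E_U\bar h^2\longrightarrow0.$$
Hence $\mathbb E_U|h-\bar h|\to0$, and
$$\begin{aligned}
d_{TV}(\mu,U)=\tfrac12\,\mathbb E_U|h-1|&=\tfrac12\,\mathbb E_U|\bar h-1|+o(1)\\
&=\tfrac12\sum_j\big|\mu(N=j)-U(N=j)\big|+o(1).
\end{aligned}$$
By Step 3, this tends to $d_{TV}(\mathrm{Pois}(1+\gamma),\mathrm{Pois}(1))$. $\blacksquare$

## 5. The two Gaussian profiles

The other two profile theorems in [NO] need no spectral theory. Both follow from the familiar argument for the hypercube, which conditions on the coordinates never refreshed (compare [Sa]). The notation in this section is independent of that above, and $\Phi$ is the standard normal distribution function.

Start with $n$ bits equal to $0$. At each step, choose a uniform set of $\ell$ positions and replace those bits by independent Bernoulli$(p)$ variables. Let $Y_t$ be the number of ones after $t$ steps. The parameters $\ell$, $p$ and $t$ may depend on $n$.

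**Proposition 4.** *If $\sigma^2:=np(1-p)\to\infty$ and $np(1-\ell/n)^t/\sigma\to y\in(0,\infty)$, then*
$$d_{TV}\big(Y_t,\mathrm{Bin}(n,p)\big)\longrightarrow2\Phi(y/2)-1.$$

*Proof.* Let $Z$ count the positions never chosen. Given $Z$, the law of $Y_t$ is $\mathrm{Bin}(n-Z,p)$. We have $\mathbb EZ=n(1-\ell/n)^t$. The indicators summed in $Z$ are negatively correlated, so $\operatorname{Var}Z\le\mathbb EZ$. Chebyshev's inequality gives $pZ/\sigma\to y$ in probability.

Let $W$ be an independent uniform variable on $[0,1]$. Suppose that integers $u\ge0$ satisfy $pu/\sigma\to y$. Then $u/n=O(1/\sigma)$, so $\mathrm{Bin}(n-u,p)$ has mean $np-(y+o(1))\sigma$ and variance $(1+o(1))\sigma^2$. The de Moivre–Laplace local limit theorem, valid whenever the variance diverges, and Scheffé's lemma show that
$$\frac{\mathrm{Bin}(n-u,p)+W-np}{\sigma}\longrightarrow\mathcal N(-y,1)\quad\text{in total variation.}$$
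Averaging over $Z$ gives the same limit for $(Y_t+W-np)/\sigma$. The same argument with $u=0$ gives the limit $\mathcal N(0,1)$ for $\mathrm{Bin}(n,p)$.

Adding $W$ and rescaling preserve the total variation distance between integer-valued variables. So the distance tends to $d_{TV}(\mathcal N(-y,1),\mathcal N(0,1))=2\Phi(y/2)-1$. $\blacksquare$

**The Gibbs sampler [NO, Theorem A].** Let $n=n_1+n_2$. One step keeps the hypergeometric number of ones in a uniform set of $n_1$ positions and adds an independent $\mathrm{Bin}(n_2,p)$ variable. So the chain started at $0$ is $Y_t$ with $\ell=n_2$. If $n\min(p,1-p)\to\infty$, Proposition 4 gives the profile $2\Phi(e^{-c}/2)-1$ at integer times satisfying
$$t\log\frac1{1-n_2/n}=\frac12\log\frac{np}{1-p}+c+o(1).$$

**The Ehrenfest model [NO, Theorem C].** There are $n$ balls and $m+1$ urns, with $1\le m=o(n)$, and all balls start in one urn. Each step puts a uniform ball in a uniform urn. The number of balls outside the initial urn is $Y_t$ with $\ell=1$ and $p=m/(m+1)$. Given this number, the configuration is uniform by symmetry, both at time $t$ and at equilibrium. So passing to this number preserves the total variation distance. At $t=\frac12n\log(nm)+cn+O(1)$, Proposition 4 applies with $y=e^{-c}$ and gives the profile $2\Phi(e^{-c}/2)-1$.

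## References

[BS] N. Berestycki and B. Şengül, Cutoff for conjugacy-invariant random walks on the permutation group, *Probab. Theory Related Fields* 173 (2019), 1197–1241.

[BSZ] N. Berestycki, O. Schramm and O. Zeitouni, Mixing times for random $k$-cycles and coalescence-fragmentation chains, *Ann. Probab.* 39 (2011), 1815–1843.

[CST] T. Ceccherini-Silberstein, F. Scarabotti and F. Tolli, *Representation Theory of the Symmetric Groups*, Cambridge University Press, 2010.

[D] P. Diaconis, *Group Representations in Probability and Statistics*, Institute of Mathematical Statistics, 1988.

[DS] P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981), 159–179.

[F] J. Fulman, Fixed points of non-uniform permutations and representation theory of the symmetric group, preprint, 2024.

[FS] V. Féray and P. Śniady, Asymptotics of characters of symmetric groups related to Stanley character formula, *Ann. of Math.* 173 (2011), 887–906.

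[H] R. Hough, The random $k$ cycle walk on the symmetric group, *Probab. Theory Related Fields* 165 (2016), 447–482.

[Ja] S. Janson, Random regular graphs: asymptotic distributions and contiguity, *Combin. Probab. Comput.* 4 (1995), 369–405.

[Ji] Y. Jiang, Cutoff and a Gaussian-shift profile for the Rudvalis shuffle, arXiv:2611.01597.

[JS] V. Jain and M. Sawhney, Hitting time mixing for the random transposition walk, arXiv:2410.23944.

[NO] E. Nestoridi and S. Olesker-Taylor, Limit profiles for reversible Markov chains, arXiv:2005.13437.

[O] A. Okounkov, Thoma's theorem and representations of the infinite bisymmetric group, *Funct. Anal. Appl.* 28 (1994), 100–107.

[OTT] S. Olesker-Taylor, L. Teyssier and P. Thévenin, Sharp character bounds and cutoff for symmetric groups, arXiv:2503.12735.

[R] Y. Roichman, Upper bound on the characters of the symmetric groups, *Invent. Math.* 125 (1996), 451–485.

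[S] J. Shen, The $k$-cycle shuffling with repeated cards, arXiv:2603.27433.

[Sa] J. Salez, *Temps de mélange des chaînes de Markov*, lecture notes, 2018.

[SSZZ] C. Shang, J. Shen, J. Zeng and X. Zhang, Hitting time mixing for random $k$-cycles, arXiv:2607.19658.

[T1] L. Teyssier, Limit profile for random transpositions, *Ann. Probab.* 48 (2020), 2323–2343.

[T2] L. Teyssier, Cutoff profiles for conjugacy invariant random walks on symmetric groups, arXiv:2605.28770.
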